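\documentclass{article}
\title{How near and how far are the balloons?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bn}{\mathbf n}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\maketitle

\begin{abstract}
Balloons grow at unit speed around the points of a Poisson process in $\R^d$ and pop in pairs on contact. Angel, Ray and Spinka showed that the distance $R_t$ from the origin to the nearest surviving center satisfies $\liminf R_t/t=0$. We find both almost sure envelopes of $R_t$: an integral test from below, and a law of the iterated logarithm of order $t(\log\log t)^{1/d}$ from above. We also show that the origin is covered for a positive fraction of logarithmic time, and that recurrence persists under random growth speeds whenever the process is well defined.

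The envelopes come from bounds on the holes left by the surviving balloons. These bounds are uniform in time and rest on a parity argument.
\end{abstract}

\section{Introduction}

Let $\Pi$ be a Poisson process of unit intensity on $\R^d$, $d\ge1$, identified with its set of points. In the \textbf{balloon process} of Angel, Ray and Spinka \cite{ARS}, each point of $\Pi$ is the center of a ball whose radius at time $t$ is $t$, and two balls pop and vanish at the moment they meet. Write $\Pi_t$ for the set of centers whose balloons have not popped by time $t$, and
\[ R_t:=\dist(0,\Pi_t). \]
The process is \textbf{recurrent} if, almost surely, each point of space is covered by a balloon at an unbounded set of times.

Theorem 1 of \cite{ARS} states that the process is recurrent and that $\liminf R_t/t=0$ almost surely. Its proof gives no rate. In the other direction, the authors observe that $\limsup R_t/t\ge2$ and ask whether this limit superior is finite. Our main result gives the exact rate in the first statement and answers the question in the negative.

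\begin{thm}\label{thm:main}
Let $d\ge1$.
\begin{enumerate}[label=(\alph*)]
\item For every non-increasing $g\colon[1,\infty)\to(0,\infty)$, almost surely,
\[
\liminf_{t\to\infty}\frac{R_t}{t\,g(t)}=
\begin{cases}
0&\text{if }\int_1^\infty g(t)^d\,\frac{dt}{t}=\infty,\\[2pt]
\infty&\text{otherwise.}
\end{cases}
\]
\item There is a constant $\kappa=\kappa(d)\in(0,\infty)$ such that, almost surely,
\[ \limsup_{t\to\infty}\frac{R_t}{t\,(\log\log t)^{1/d}}=\kappa . \]
\end{enumerate}
\end{thm}

The theorem of \cite{ARS} is the case $g\equiv1$. Part (a) shows, for example, that $R_t\le t(\log t)^{-1/d}$ at arbitrarily large times, and that this fails if $1/d$ is replaced by any larger exponent.

The next result describes how often each value of $R_t/t$ occurs. Throughout, $c$ and $C$ denote positive finite constants, which may change from line to line and depend only on $d$ unless we say otherwise.

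\begin{thm}\label{thm:density}
There are $c,C$ such that the following hold.
\begin{enumerate}[label=(\alph*)]
\item For all $t\ge1$ and $a>0$,
\[ e^{-Ca^d}\le\P(R_t>at)\le e^{-ca^d}. \]
\item Almost surely, for all $a>0$, the lower and upper limits as $T\to\infty$ of
\[ \frac1{\log T}\int_1^T\one_{\{R_t>at\}}\,\frac{dt}t \]
both lie in $[e^{-Ca^d},e^{-ca^d}]$.
\end{enumerate}
\end{thm}

It is asked in \cite{ARS} whether $\{\log t:R_t\le at\}$ has positive density. By part (b), its lower density is positive for every $a>0$, and is of order $a^d$ for small $a$. We do not prove that the density exists, nor that $R_t/t$ converges in distribution; see Section~\ref{sec:open}.

Another problem in \cite{ARS} lets the balloons grow at independent random speeds $v_x$ with a common law $\nu$ on $(0,\infty)$, and asks when the resulting process is recurrent, assuming it is well defined. It is noted there that recurrence holds in $\R^d$ when the speeds are bounded away from $0$ and $\infty$. We remove both restrictions. Let $T_x$ be the time at which the balloon at $x$ pops.

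\begin{thm}\label{thm:speeds}
For every $d\ge1$ and every $\nu$ for which it is well defined (see Section~\ref{sec:speeds}), the balloon process on $\R^d$ with random speeds is recurrent. Moreover,
\[ \limsup_{x\in\Pi,\ |x|\to\infty}\frac{v_xT_x}{|x|}=\infty\quad\text{almost surely.} \]
\end{thm}

The pairs of balloons that pop each other form the stable matching of $\Pi$, studied by H\"aggstr\"om and Meester \cite{HM} and by Holroyd, Pemantle, Peres and Schramm \cite{HPPS}. Theorem 5 of \cite{HPPS} says that the typical matching distance has tail $O(r^{-d})$ and infinite $d$-th moment. These are statements about the intensity of $\Pi_t$. For Theorems~\ref{thm:main} and~\ref{thm:density} we need to control the geometry of $\Pi_t$ at every time, and this is done by the following estimate. All our cubes are half-open and parallel to the axes.

\begin{thm}\label{thm:holes}
There is $L=L(d)\ge1$ such that, for every $t\ge1$ and every union $Q$ of $m$ disjoint cubes of side $Lt$,
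\[ e^{-Cm}\le\P(\Pi_t\cap Q=\emptyset)\le e^{-2m}. \]
\end{thm}

For $d=1$, the gaps of $\Pi_t$ follow the coarsening model of Bray, Derrida and Godr\`eche \cite{BDG}, for which Gallay and Mielke \cite{GM} proved convergence to a self-similar gap distribution. That work uses an explicit solution special to the line.

Our starting point is the idea of \cite{HPPS}, developed further by Holroyd and Soo \cite{HS}, of deleting matched pairs and appealing to deletion tolerance of the Poisson process. We show that $\Pi_t$ is itself deletion tolerant, at a cost independent of $t$ on sets of diameter $2t$ (Section~\ref{sec:delete}). An induction over scales then gives Theorem~\ref{thm:holes} (Section~\ref{sec:holes}), and we deduce Theorems~\ref{thm:main} and~\ref{thm:density} in Section~\ref{sec:nearest}. The proof of Theorem~\ref{thm:speeds} is a separate argument, which uses the $0$-$1$ law of \cite{ARS}.

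\section{Balloons up to a given time}\label{sec:basic}

Here we record how the process reacts when points are added or removed. The material is a truncated form of standard facts on stable matchings \cite{HPPS}.

Write $B(x,r)$ for the closed ball, $\omega$ for the volume of $B(0,1)$, and $|A|$ for the volume of $A$. The \textbf{collision time} of two points is $\tau(x,y):=|x-y|/2$. A locally finite set $U$ is \textbf{regular} if
\begin{itemize}[nosep]
\item for each $x\in U$ and $t<\infty$, only finitely many $y\in U$ have $\tau(x,y)\le t$;
\item distinct pairs in $U$ have distinct collision times;
\item there is no infinite sequence $x_0,x_1,\ldots\in U$ along which $\tau(x_n,x_{n+1})$ strictly decreases.
\end{itemize}
Subsets of regular sets are regular, and $\Pi$ is almost surely regular \cite{HM}, \cite[Section 2]{ARS}. The two lemmas below hold for any symmetric positive function $\tau$.

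Fix $t\in(0,\infty]$ and consider a partial matching of $U$ whose pairs have collision times at most $t$. Let $\ell(x)$ be the collision time of the pair containing $x$, with $\ell(x):=t$ if $x$ is unmatched. The matching is \textbf{$t$-stable} if
\[ \tau(x,y)>\min\{\ell(x),\ell(y)\}\quad\text{for every pair $\{x,y\}$ not in the matching.} \]

\begin{lemma}\label{lem:unique}
A regular set $U$ has exactly one $t$-stable matching. It consists of the pairs that pop by time $t$ in the balloon process started from $U$.
\end{lemma}

\begin{proof}
A set $M$ of pairs with collision times at most $t$ is a $t$-stable matching exactly when it obeys the following rule: a pair $e$ with $\tau(e)\le t$ lies in $M$ if and only if it meets no pair of $M$ with a smaller collision time. This is the rule by which balloons pop.

The rule determines $M$ by well-founded recursion, provided that there is no infinite sequence of pairs $e_0,e_1,\dots$ with decreasing collision times, each meeting the previous one. In such a sequence every point occurs finitely often. Take $x_0\in e_0$, and let $\{x_k,x_{k+1}\}$ be the last pair of the sequence containing $x_k$. Then $\tau(x_k,x_{k+1})$ strictly decreases, contrary to regularity.
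\end{proof}

Let $T_x(U)$ be the popping time of $x$, and $U_t:=\{x\in U:T_x(U)>t\}$. In the $t$-stable matching we have $\ell(x)=\min\{T_x(U),t\}$.

\begin{lemma}\label{lem:surgery}
Let $U$ be regular and $t\in(0,\infty]$.
\begin{enumerate}[label=(\roman*),nosep]
\item If we remove from $U$ any pairs of its $t$-stable matching and any unmatched points, then the $t$-stable matching of the remaining set is the restriction of that of $U$.
\item Suppose that $U$ is the disjoint union of $V$ and $S$, and that $\tau(x,y)>\min\{T_y(V),t\}$ for all $x\in S$ and $y\in V$. Then the $t$-stable matching of $U$ is the union of those of $V$ and $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases the proposed matching is $t$-stable by definition, so Lemma~\ref{lem:unique} applies.
\end{proof}

By (i) with $t=\infty$, removing pairs that pop each other does not change the other popping times. In particular, $(U_s)_t=U_t$ for $s\le t$.

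We shall also use the Mecke formula \cite[Theorem 4.4]{LP}: for measurable $F\ge0$ and $k\ge0$,
\begin{equation}\label{eq:mecke}
\E\sum_{S\subset\Pi,\ \#S=k}F(S,\Pi\setminus S)=\frac1{k!}\int\E F(\{x_1,\dots,x_k\},\Pi)\,dx_1\cdots dx_k .
\end{equation}

\section{Deleting balloons}\label{sec:delete}

For a Borel set $A$, let $\cF_t(A)$ be the $\sigma$-algebra generated by the sets $\Pi_s\setminus A$, $0\le s\le t$. It records the history of all balloons centered outside $A$.

\begin{prop}\label{prop:delete}
Let $t>0$, and let $A$ be a union of $n$ Borel sets of diameter at most $2t$. Then
\[ \P\big(\Pi_t\cap A=\emptyset\mid\cF_t(A)\big)\ge2^{-n}\quad\text{almost surely.} \]
Consequently, for every measurable $F\ge0$,
\begin{equation}\label{eq:delete}
\E F(\Pi_t\setminus A)\le2^n\,\E F(\Pi_t).
\end{equation}
\end{prop}

Here is the idea for $n=1$. Reveal everything needed to follow the outside balloons up to time $t$. The points that remain hidden form a Poisson process in some part of $A$, and they interact only with one another. Their number is even with probability at least $1/2$, and in that case they all pop by time $t$. The first step is a form of the strong Markov property for stopping sets (see e.g.\ \cite{Zuyev}), which we derive directly from \eqref{eq:mecke}.

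\begin{proof}
Suppose first that $n=1$. For regular $U$ and $y\in U$, put
\[ D_U(y):=B\big(y,\,2\min\{T_y(U),t\}\big),\qquad O(U):=A\setminus\bigcup_{y\in U}D_U(y). \]
Call a set $S\subset U\cap A$ \textbf{free} in $U$ if it is disjoint from $D_U(y)$ for every $y\in U\setminus S$.

Let $S\subset U\cap A$ and $V=U\setminus S$. We claim that $S$ is free if and only if $S\subset O(V)$, and that in this case the $t$-stable matching of $U$ is the union of those of $V$ and $S$. If $S\subset O(V)$, then the matching splits by Lemma~\ref{lem:surgery}(ii). Thus $D_U=D_V$ on $V$, and $S$ is free. Conversely, let $S$ be free. No pair of the $t$-stable matching joins $S$ to $V$, because $D_U(y)$ contains the partner of $y$. By Lemma~\ref{lem:surgery}(i) we again have $D_U=D_V$ on $V$, so $S\subset O(V)$.

A union of free sets is free, so there is a largest free set $S(U)$. Put $V(U):=U\setminus S(U)$, and call $U$ \textbf{reduced} if $S(U)=\emptyset$. If $S\subset O(V)$ and $S'\subset V\cap A$, then $S\cup S'$ is free in $U$ exactly when $S'$ is free in $V$. Therefore
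\[ S(U)=S\quad\Longleftrightarrow\quad U\setminus S\text{ is reduced and }S\subset O(U\setminus S). \]
By \eqref{eq:mecke}, for measurable $F\ge0$ and $k\ge0$,
\[ \E\big[F(V(\Pi))\,\one_{\{\#S(\Pi)=k\}}\big]
=\E\Big[F(\Pi)\,\one_{\{\Pi\text{ is reduced}\}}\,\frac{|O(\Pi)|^k}{k!}\Big]. \]
Summing separately over even and odd $k$ and using $\cosh\ge\sinh$, we obtain
\[ \P\big(\#S(\Pi)\text{ is even}\mid V(\Pi)\big)\ge\tfrac12 . \]

Since the matching splits, $V(\Pi)$ determines $\Pi_s\setminus A$ for all $s\le t$. If $x\in\Pi_t\cap A$, then $t$-stability gives $\tau(x,y)>\ell(y)$ for all $y\ne x$, so $\{x\}$ is free. Hence $\Pi_t\cap A$ is the set of unmatched points in the $t$-stable matching of $S(\Pi)$. As $A$ has diameter at most $2t$, there is at most one such point, and so there is none when $\#S(\Pi)$ is even. This proves the case $n=1$.

In general, write $A$ as a disjoint union of sets $A_1,\dots,A_n$ of diameter at most $2t$. Then $\cF_t(A_i)$ contains $\cF_t(A)$ and the events $\{\Pi_t\cap A_j=\emptyset\}$ for $j\ne i$, so we may apply the case $n=1$ successively. Finally,
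\[ \E F(\Pi_t)\ge\E\big[F(\Pi_t\setminus A)\one_{\{\Pi_t\cap A=\emptyset\}}\big]\ge2^{-n}\,\E F(\Pi_t\setminus A).\qedhere \]
\end{proof}

\section{Surviving balloons}\label{sec:holes}

The lower bound in Theorem~\ref{thm:holes} follows from Proposition~\ref{prop:delete}. In this section we prove the upper bound. Let $H(t,r)$ be the following statement: for every $m$ and any $m$ disjoint cubes of side $r$, the probability that $\Pi_t$ misses all of them is at most $e^{-2m}$. Note that $H(t,r)$ implies $H(t,r')$ for $r'\ge r$.

We begin with a heuristic. By deleting its neighbors, we can keep a balloon alive from time $s$ to time $2s$ at a bounded cost. Doing so $J$ times in a row costs a factor exponential in $J$, which is too much. Instead, in a region that is empty at time $t$, we locate a balloon that was among the last to pop nearby. One deletion saves this balloon, and it then survives until time $t$ because nothing is left around it. Locating it costs only a power of $J$, while lengths have grown by a factor $2^J$.

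\begin{prop}\label{prop:step}
There is $J_0=J_0(d)$ such that, for every integer $J\ge J_0$ and all $0<s\le t\le2^Js$,
\[ H(s,Jt)\quad\Longrightarrow\quad H(t,7J^3t). \]
\end{prop}

Let us first see how this implies the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:holes}]
A cube of side $5$ meets $\Pi_1$ if it contains exactly one point of $\Pi$ and that point lies in its central unit cube. These events have probability $e^{-5^d}$ and are independent for disjoint cubes. Hence $H(1,r_0)$ holds for some $r_0=r_0(d)$.

Fix an integer $J\ge\max\{J_0,r_0\}$ with $7J^2\le2^J$, and put $L:=7J^3$. For $1\le t\le2^J$, Proposition~\ref{prop:step} with $s=1$ gives $H(t,Lt)$. For $t>2^J$, put $s:=2^{-J}t$. Then $Ls\le Jt$, so $H(s,Ls)$ implies $H(t,Lt)$. By induction, $H(t,Lt)$ holds for all $t\ge1$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:step}}

Let $Q$ be a union of $m$ disjoint cubes of side $7J^3t$, and let $\cE:=\{\Pi_t\cap Q=\emptyset\}$. Divide $Q$ into $M:=mJ^{2d}$ cubes of side $7Jt$, called \textbf{cells}. For a cell $K$ and $0\le j\le J$, let $K^j$ be the concentric cube of side $(J+6j)t$. Thus $K^J=K$, and $K^j$ is at distance $3t$ from the complement of $K^{j+1}$.

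Put $s_j:=\min\{2^js,t\}$, so that $s_0=s$ and $s_J=t$. For $0\le j<J$, say that $K$ has \textbf{type} $j$ if
\[ \Pi_{s_j}\cap K^j\ne\emptyset\qquad\text{and}\qquad\Pi_{s_{j+1}}\cap K^{j+1}=\emptyset . \]

\begin{lemma}\label{lem:type}
There is $\gamma=\gamma(d)>0$ such that, for all $0\le j<J$ and integers $k\ge1$,
\[ \P(\cE\text{ occurs and at least $k$ cells have type $j$})\le e^{1-\gamma k}. \]
\end{lemma}

\begin{proof}
Denote the event by $\cE'$. Write $\sigma:=s_j$ and $\sigma':=s_{j+1}$, so that $\sigma'\le\min\{2\sigma,t\}$, and let $X:=\Pi_\sigma$.

Suppose that $\cE'$ occurs. Select $k$ cells of type $j$, and in each such cell $K$ select a point of $X\cap K^j$. Let $x_1,\dots,x_p$ be any $p$ of the selected points, lying in cells $K_1,\dots,K_p$. We show that these points can be saved simultaneously.

Every point of $X\cap B(x_i,2\sigma')$ lies in $K_i^{j+1}$, so it pops by time $\sigma'$, with a partner in $X\cap B(x_i,4\sigma')$. Remove all these points and their partners from $X$, for every $i$, and call the result $V$. By Lemma~\ref{lem:surgery}(i), the points of $V$ keep their popping times, and $V_t=\Pi_t$. Now restore the chosen points, setting
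\[ X':=V\cup\{x_1,\dots,x_p\}. \]
Let $y\in V$. If $T_y\le\sigma'$, then $\tau(x_i,y)>\sigma'\ge T_y$ by construction. If $T_y>\sigma'$, then $y\notin K_i^{j+1}$, so $\tau(x_i,y)>t$. Also, $\tau(x_i,x_{i'})>t$ for $i\ne i'$. Lemma~\ref{lem:surgery}(ii) therefore gives $X'_t=\Pi_t\cup\{x_1,\dots,x_p\}$. We have shown that
\begin{equation}\label{eq:saved}
X'_t\cap Q=\{x_1,\dots,x_p\},\qquad X'\subset X,\qquad X\setminus X'\subset\bigcup_{i=1}^pB(x_i,8\sigma).
\end{equation}

We now compare probabilities. Partition $\R^d$ into congruent cubes of diameter $2\sigma$, called \textbf{tiles}. Each tile contains at most one point of $X$. For a set $\ba$ of $p$ tiles, let $\mathcal N(\ba)$ be the set of tiles within distance $8\sigma$ of a tile of $\ba$. Then $\#\mathcal N(\ba)\le Np$ for some $N=N(d)$. For regular $U$, let $F_\ba(U)$ be the indicator that $\ba$ is exactly the set of tiles meeting $U_t\cap Q$. Note that $\sum_\ba F_\ba\le1$.

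In the situation of \eqref{eq:saved}, let $\ba$ consist of the tiles of $x_1,\dots,x_p$, and let $\bb$ consist of the tiles meeting $X\setminus X'$. Then $\bb\subset\mathcal N(\ba)$, $X'=X\setminus\bigcup\bb$ and $F_\ba(X')=1$. Different choices of $\{x_1,\dots,x_p\}$ give different sets $\ba$, so
\[ \binom kp\one_{\cE'}\le\sum_\ba\ \sum_{\bb\subset\mathcal N(\ba)}F_\ba\Big(X\setminus\bigcup\bb\Big). \]
Taking expectations and applying \eqref{eq:delete} at time $\sigma$,
\[ \binom kp\P(\cE')\le\sum_\ba\ \sum_{\bb\subset\mathcal N(\ba)}2^{\#\bb}\,\E F_\ba(X)\le3^{Np}. \]
Put $\gamma:=e^{-1}3^{-N}$ and $p:=\lfloor\gamma k\rfloor$. If $p=0$, the lemma is trivial. Otherwise $\binom kp\ge(k/p)^p\ge e^p3^{Np}$, so $\P(\cE')\le e^{-p}\le e^{1-\gamma k}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
The cubes $K^0$ are disjoint and have side $Jt$. By $H(s,Jt)$ and a union bound, the probability that $\Pi_s$ misses at least half of them is at most $2^Me^{-M}$.

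On $\cE$, every cell with $\Pi_s\cap K^0\ne\emptyset$ has some type. If there are more than $M/2$ such cells, then some type is shared by at least $M/(2J)$ cells. Since $M\ge mJ^2$, Lemma~\ref{lem:type} gives
\[ \P(\cE)\le(2/e)^{mJ^2}+Je^{1-\gamma mJ/2}. \]
If $J$ is large enough in terms of $d$, this is at most $e^{-2m}$ for all $m\ge1$.
\end{proof}

\section{The nearest balloon}\label{sec:nearest}

In this section we prove Theorems~\ref{thm:main} and~\ref{thm:density}. Let $\lambda_t$ be the intensity of $\Pi_t$. The balloons at time $t$ are disjoint, so $\lambda_t\omega t^d\le1$. For $t\ge1$, Theorem~\ref{thm:holes} gives $\lambda_t(Lt)^d\ge1-e^{-2}$. When $a\le1$, the ball $B(0,at)$ contains at most one point of $\Pi_t$. Computing the expected number of points in this ball, we get, for $t\ge1$,
\begin{equation}\label{eq:small}
\P(R_t\le at)\le a^d\quad(a>0),\qquad\qquad\P(R_t\le at)\ge ca^d\quad(0<a\le1).
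\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:density}(a)]
For $a\le1$, the upper bound follows from \eqref{eq:small}. For $a\ge L\sqrt d$, the ball $B(0,at)$ contains at least $ca^d$ disjoint cubes of side $Lt$, and Theorem~\ref{thm:holes} applies. The remaining values of $a$ are handled by monotonicity.

For $a\le1/2$, the lower bound follows from \eqref{eq:small}, since $1-a^d\ge e^{-2a^d}$. For $a\ge1/2$, the ball is a union of at most $Ca^d$ sets of diameter at most $2t$, and Proposition~\ref{prop:delete} applies.
\end{proof}

\subsection{The two envelopes}

Note that $R_t$ is non-decreasing in $t$. Translating $\Pi$ by $x$ changes $R_t$ by at most $|x|$. Hence, by ergodicity, if $h(t)\to\infty$ then the lower and upper limits of $R_t/h(t)$ are almost sure constants.

The overlap estimate in the next proof is of the kind used for ubiquitous systems in metric number theory \cite{BDV}. We combine it with the Kochen--Stone lemma \cite{KS}: if $\sum_n\P(E_n)=\infty$, then
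\[ \P(E_n\text{ infinitely often})\ge\limsup_{N\to\infty}\frac{\big(\sum_{n\le N}\P(E_n)\big)^2}{\sum_{m,n\le N}\P(E_m\cap E_n)}. \]

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Put $t_n:=2^n$. The integral converges exactly when $\sum_ng(t_n)^d$ does.

Suppose that it converges, and fix $b>0$. By \eqref{eq:small} and Borel--Cantelli, $R_{t_n}>bt_{n+1}g(t_n)$ for all large $n$. By monotonicity, $R_t>btg(t)$ for all large $t$. Since $b$ is arbitrary, the limit inferior is infinite.

Suppose now that the integral diverges. By the convergent case, $R_t/\sqrt t\to\infty$ almost surely. It therefore suffices to prove the claim for $\max\{g(t),t^{-1/2}\}$, and so we may assume that $tg(t)\to\infty$. Fix $\eps>0$ and set
\[ a_n:=\min\{\eps g(t_n),1\},\qquad W_n:=\bigcup_{y\in\Pi_{t_n}}B(y,a_nt_n),\qquad E_n:=\{0\in W_n\}. \]
Then $\sum_na_n^d=\infty$, and $ca_n^d\le\P(E_n)\le a_n^d$ by \eqref{eq:small}.

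Let $m<n$ and $y\in\Pi_{t_n}$. If $x\in\Pi_{t_m}$ and $B(x,a_mt_m)$ meets $B(y,a_nt_n)$, then $B(x,t_m)\subset B(y,a_nt_n+2t_m)$. The balls $B(x,t_m)$ are disjoint, so
\[ |W_m\cap B(y,a_nt_n)|\le a_m^d\,\omega\,(a_nt_n+2t_m)^d . \]
The balls $B(y,t_n)$ are also disjoint. Averaging over a large cube and using stationarity, we get
\[ \P(E_m\cap E_n)\le a_m^d\big(a_n+2^{1+m-n}\big)^d\le Ca_m^d\big(a_n^d+2^{m-n}\big). \]
With $\Sigma_N:=\sum_{n\le N}a_n^d$, this yields $\sum_{m,n\le N}\P(E_m\cap E_n)\le C(\Sigma_N^2+\Sigma_N)$. By the Kochen--Stone lemma, infinitely many $E_n$ occur with positive probability. The almost sure constant $\liminf R_t/(tg(t))$ is thus at most $\eps$, and $\eps$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
The limit superior is an almost sure constant $\kappa\in[0,\infty]$. By Theorem~\ref{thm:density}(a),
\[ \P\big(R_{2^{n+1}}>b\,2^n(\log n)^{1/d}\big)\le n^{-c(b/2)^d}, \]
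which is summable for large $b$. Borel--Cantelli and monotonicity give $\kappa<\infty$.

For the lower bound, fix a small $\delta>0$ and, for large $n$, put
\[ t_n:=e^{n^2},\qquad r_n:=t_n(\delta\log n)^{1/d},\qquad A_n:=B(0,r_n)\setminus B(0,r_{n-1}). \]
Let $G_n:=\{\Pi_{t_n}\cap A_n=\emptyset\}$. The earlier events $G_k$, $k<n$, belong to $\cF_{t_n}(A_n)$. Moreover, $A_n$ is a union of at most $C\delta\log n$ sets of diameter at most $2t_n$. If $\delta$ is small enough, Proposition~\ref{prop:delete} shows that $G_n$ has conditional probability at least $1/n$ given the earlier events. Hence infinitely many $G_n$ occur almost surely.

By \eqref{eq:small}, the probabilities $\P(R_{t_n}\le r_{n-1})$ are summable. Thus $R_{t_n}>r_n$ infinitely often, almost surely. As $\log\log t_n=2\log n$, we conclude that $\kappa\ge(\delta/2)^{1/d}$.
\end{proof}

\subsection{Averages over time}

To prove Theorem~\ref{thm:density}(b), we first replace averages over logarithmic time by averages over space, and then estimate the latter.

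Let $f\colon[0,\infty)\to[0,1]$ be Lipschitz. For $u\ge0$, let $\Lambda_u$ be the cube of side $(1+u)e^u$ centered at the origin, and define
\[ Y_u(x):=f\big(e^{-u}\dist(x,\Pi_{e^u})\big),\qquad \bar Y_u(x):=\frac1{|\Lambda_u|}\int_{\Lambda_u}Y_u(x+z)\,dz . \]

\begin{lemma}\label{lem:average}
Almost surely, $\frac1T\int_0^T\big(Y_u(0)-\bar Y_u(0)\big)\,du\to0$ as $T\to\infty$.
\end{lemma}

\begin{proof}
Constants here may depend on $f$. The field $Z_u:=Y_u-\bar Y_u$ is bounded by $1$ and is $Ce^{-u}$-Lipschitz. For $u\le u'$, joint stationarity gives
\[ \big|\E[Z_u(0)Z_{u'}(0)]\big|
=\bigg|\frac1{|\Lambda_u|}\int_{\Lambda_u}\E\big[Y_u(0)\big(Z_{u'}(0)-Z_{u'}(-z)\big)\big]\,dz\bigg|
\le C(1+u)e^{u-u'}. \]
The left side is also at most $1$, so
\[ \E\Big(\int_0^TZ_u(0)\,du\Big)^2\le CT\log T\qquad(T\ge2). \]
Chebyshev's inequality and Borel--Cantelli give the claim along $T=k^2$, and boundedness gives it for all $T$.
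\end{proof}

\begin{lemma}\label{lem:space}
There are $c,C$ with the following property. For each $a>0$ there are $\eta,b_0>0$, depending on $a$ and $d$, such that for all $t\ge1$ and every cube $\Lambda$ of side $bt$ with $b\ge b_0$, the fraction
\[ \varphi:=\frac{|\{x\in\Lambda:\dist(x,\Pi_t)>at\}|}{|\Lambda|} \]
lies in $[e^{-Ca^d},e^{-ca^d}]$ with probability at least $1-2e^{-\eta b^d}$.
\end{lemma}

\begin{proof}
We take $b$ large in terms of $a$ and $d$.

\emph{Upper bound for $a\le1$.} The cube $\Lambda$ contains $m\ge(b/2L)^d$ disjoint cubes of side $Lt$. By Theorem~\ref{thm:holes} and a union bound, at least half of them meet $\Pi_t$, except with probability $(2/e)^m$. The balls of radius $at$ around the points so obtained are disjoint, and each has at least a $2^{-d}$ fraction of its volume in $\Lambda$. Hence $\varphi\le1-ca^d\le e^{-ca^d}$. By monotonicity, and after decreasing $c$, this also covers $1\le a\le2L\sqrt d$.

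\emph{Upper bound for $a\ge2L\sqrt d$.} Put $h:=\lfloor a/(L\sqrt d)\rfloor$ and $k:=h^d\ge2$. Cover $\Lambda$ by $m$ disjoint cubes of side $hLt$, of total volume at most $2|\Lambda|$. They have diameter at most $at$, so every point counted by $\varphi$ lies in a cube missed by $\Pi_t$. Let $j:=\lceil e^{-k}m\rceil$. By Theorem~\ref{thm:holes}, the probability that at least $j$ cubes are missed is at most
\[ \binom mje^{-2kj}\le e^{(1+k)j}e^{-2kj}\le e^{-j}. \]
Otherwise $\varphi\le2e^{-k}\le e^{-k/2}\le e^{-ca^d}$.

\emph{Lower bound for $a\le1/4$.} The balloons centered within distance $t$ of $\Lambda$ are disjoint and lie in a cube of side $(b+4)t$. Thus $1-\varphi\le a^d(1+4/b)^d\le2a^d\le1/2$, and $\varphi\ge e^{-4a^d}$.

\emph{Lower bound for $a>1/4$.} The cube $\Lambda$ contains $m\ge(b/6a)^d$ disjoint cubes of side $3at$. By Proposition~\ref{prop:delete}, each is missed by $\Pi_t$ with conditional probability at least $q:=e^{-Ca^d}$, given which of the others are missed. The number of missed cubes therefore dominates a binomial variable with parameters $m$ and $q$. It is at least $qm/2$, except with probability $e^{-qm/8}$. In a missed cube, the concentric open cube of side $at$ is counted by $\varphi$. Hence $\varphi\ge6^{-d}q/2$, which is at least $e^{-Ca^d}$ after increasing $C$.
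\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}(b)]
Fix $a>0$ and choose a Lipschitz $f$ with $\one_{(2a,\infty)}\le f\le\one_{(a,\infty)}$. Apply Lemma~\ref{lem:space} for $a$ and for $2a$, with $t=e^u$ and $\Lambda=\Lambda_u$. The failure probabilities are integrable in $u$. So, almost surely,
\[ e^{-C(2a)^d}\le\bar Y_u(0)\le e^{-ca^d} \]
for all $u$ outside a set of finite Lebesgue measure. By Lemma~\ref{lem:average}, the set $\{u\ge0:R_{e^u}>ae^u\}$ has lower density at least $e^{-C(2a)^d}$, and $\{u\ge0:R_{e^u}>2ae^u\}$ has upper density at most $e^{-ca^d}$. This holds simultaneously for all $a\in\{2^i:i\in\Z\}$. Monotonicity in $a$ completes the proof, with new constants.
\end{proof}

\section{Fast and slow balloons}\label{sec:speeds}

We now prove Theorem~\ref{thm:speeds}. Each $x\in\Pi$ carries an independent speed $v_x$ with law $\nu$, and the collision time becomes
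\[ \tau(x,y):=\frac{|x-y|}{v_x+v_y}. \]
We call the process \textbf{well defined} if $\Pi$ is almost surely regular for this $\tau$. Lemmas~\ref{lem:unique} and~\ref{lem:surgery} then apply, as does the marked form of \eqref{eq:mecke}. A sufficient condition is $\int v^{2d}\,d\nu<\infty$. Indeed, the expected number of self-avoiding $k$-step chains that start in the unit cube and have decreasing collision times below $t$ is then at most $C_\nu^{k+1}t^{dk}/k!$.

We use the $0$-$1$ law \cite[Theorem 4]{ARS}: if $(X_\bn)_{\bn\in\Z^d}$ is a real-valued translation-invariant process, then $\limsup_{|\bn|\to\infty}X_\bn/|\bn|\in\{0,\infty\}$ almost surely. When the speeds are bounded below, we follow the insertion argument of \cite{HPPS,ARS}. When they are not, we use the fact that the faster balloon of a popping pair covers at least half the distance between the centers.

\begin{proof}[Proof of Theorem~\ref{thm:speeds}]
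By stability, at most one balloon never pops. By translation invariance, almost surely all of them pop. Let $\rho_x:=v_xT_x$ be the final radius of the balloon at $x$. Apply the $0$-$1$ law to the largest $\rho_x$ with $x\in\bn+[0,1)^d$, taken to be $0$ if there is no such $x$. By ergodicity, $\limsup\rho_x/|x|$ is almost surely $0$ or almost surely $\infty$. Suppose, for a contradiction, that it is $0$.

Then only finitely many $y\in\Pi$ have $|y|\le3\rho_y$. Removing these points and their partners leaves the other radii unchanged, and so produces a configuration in the event
\[ G:=\{|y|>3\rho_y\text{ for all }y\}. \]
If $G$ had probability zero, then by \eqref{eq:mecke}, almost surely no removal of finitely many points would produce such a configuration. Thus $p:=\P(G)>0$.

Add a point of speed $v$ at the origin. By \eqref{eq:mecke}, for $\nu$-almost every $v$, the enlarged configuration is almost surely regular and the new balloon pops. We consider only such $v$, and call its partner $y=y(v)$. At any time before $\tau(0,y)$ both balloons are active, so by Lemma~\ref{lem:surgery}(i) the balloon at $y$ is also active in the original process. Hence
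\begin{equation}\label{eq:partner}
|y|\le(v+v_y)T_y,
\end{equation}
where $T_y$ and $\rho_y$ always refer to the original process.

Let $v_*$ be the infimum of the support of $\nu$. If $v_*>0$, take $v\le2v_*$. Then \eqref{eq:partner} gives $|y|\le3\rho_y$ almost surely, contradicting $p>0$.

Suppose that $v_*=0$, and fix $r>0$. On $G$, each of the finitely many $y\in\Pi\cap B(0,r)$ violates \eqref{eq:partner} when $v$ is small enough. So there is $w>0$ such that
\[ \P(|y(v)|>r)\ge p/2\qquad\text{for }v\le w . \]
On the other hand, if $v_{y}\ge v$ then \eqref{eq:partner} gives $|y|\le2\rho_y$. Therefore
\[ \P\big(|y(v)|>r,\ v_{y(v)}\ge v\big)\le\eps(r):=\P\big(\exists y\in\Pi:\ r<|y|\le2\rho_y\big), \]
and $\eps(r)\to0$ as $r\to\infty$ by our assumption.

Consider the points of $\Pi$ of speed at most $w$ whose partner is at distance greater than $r$. By \eqref{eq:mecke}, their intensity is at least $\frac p2\nu((0,w])$, and those whose partner is at least as fast have intensity at most $\eps(r)\nu((0,w])$. Each of the others is the partner of a point of the latter kind. By the mass transport principle, their intensity is also at most $\eps(r)\nu((0,w])$. Since $\nu((0,w])>0$, we get $p\le4\eps(r)$ for every $r$, a contradiction.

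We have shown that $\rho_x\ge2|x|$ for infinitely many $x\in\Pi$. Any given point of $\R^d$ is covered, just before time $T_x$, by all but finitely many of these balloons. It remains to see that their popping times tend to infinity. If $T_x\le t$ for infinitely many of them, then $v_x\ge2|x|/t$ for these $x$. Any fixed $x_0\in\Pi$ would then have $\tau(x_0,x)\le t$ for infinitely many $x$, contrary to regularity.
\end{proof}

\section{Open problems}\label{sec:open}

By Theorem~\ref{thm:holes}, the point processes $t^{-1}\Pi_t$, $t\ge1$, which are tight because they are $2$-separated, have only non-trivial subsequential limits. Our estimates lose constant factors, and they do not exclude oscillation in $\log t$. The following question from \cite{ARS} therefore remains open.

\begin{problem}
For $d\ge2$, does $t^{-1}\Pi_t$ converge in distribution? Do the averages in Theorem~\ref{thm:density}(b) converge?
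\end{problem}

\begin{problem}
Does $-a^{-d}\log\P(R_t>at)$ converge to a constant $\theta$ as $t\to\infty$ and then $a\to\infty$? If so, is $\kappa=\theta^{-1/d}$?
\end{problem}

Proposition~\ref{prop:delete} depends on the number of hidden points having a random parity. This can fail for a perturbed lattice, so our method does not decide the recurrence of that process, which is also asked about in \cite{ARS}.

\end{document}
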